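\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\BMO}{\mathrm{BMO}_{1,\mathcal R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title[A short proof of the Garnett--Jones theorem for rectangles]
{A short proof of the Garnett--Jones distance theorem for rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nielsen and \v{S}iki\'c recently proved that the distance from a little
bmo function on $\mathbb R^d$ to $L^\infty$ is comparable to the
reciprocal of its critical exponent of exponential integrability. We
give a short proof of their theorem in every dimension, for real and
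complex functions, with the same bound on the bounded correction. The
main observation is that the strong maximal operator preserves
monotonicity toward a coordinate half-space. This gives a maximum
principle for all its iterates at once, and two counting lemmas then
yield the required estimate between two sets. The argument needs no
dyadic trees, path expansions, or random shifts.
\end{abstract}
\maketitle

\section{Introduction and main results}
The theorem of Garnett and Jones states that the best exponent in the
John--Nirenberg inequality for a BMO function determines, up to
constants, its distance to $L^\infty$ \cite{gj}. On cubes it can be
deduced from Jones's factorization of $A_p$ weights \cite{jones} and the
theorem of Coifman and Rochberg on powers of maximal functions
\cite{cr}. Soria found that the latter theorem has no analogue for
axis-parallel rectangles \cite{soria}, and the uniform decomposition of
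$A_1$ weights that it provides on cubes also fails for rectangles
\cite{ns-delta}. The distance problem for rectangles, left open in
\cite{ns-bases}, was solved by Nielsen and \v{S}iki\'c \cite{ns}. To our
knowledge theirs is the only proof so far. We give a simpler one.

We keep the notation of \cite{ns}. Thus $\mathcal R$ is the family of
bounded axis-parallel rectangles of positive volume in $\mathbb R^d$,
the mean of $f$ on $R$ is $f_R=\av fR$, and
\[
 \|f\|_{\BMO}=\sup_{R\in\mathcal R}\av{|f-f_R|}R,\qquad
 K_\alpha(f)=\sup_{R\in\mathcal R}\av{e^{\alpha|f-f_R|}}R .
\]
An exponent $\alpha>0$ is \emph{admissible} when $K_\alpha(f)$ is
finite, and $a_*(f)$ is the supremum of the admissible exponents. The
infimum of $\|f-h\|_{\BMO}$ over bounded $h$ is denoted by
$\operatorname{dist}_1(f,L^\infty)$.

\begin{theorem}[{\cite[Theorem 1.1]{ns}}]\label{distance}
For each $d>1$ there are $c_d,C_d>0$ such that the following holds. Let
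$\alpha$ be admissible for $f\in L^1_{\rm loc}(\mathbb R^d)$. If $f$ is
real, some real $h\in L^\infty(\mathbb R^d)$ satisfies
\[
 \|h\|_\infty\le\alpha^{-1}\log K_\alpha(f),\qquad
 \|f-h\|_{\BMO}\le C_d/\alpha .
\]
If $f$ is complex, some complex $h$ satisfies these inequalities with
both right sides multiplied by $\sqrt2$. Every real or complex
$f\in\BMO$ has $a_*(f)>0$, and, with $1/\infty=0$,
\[
 \frac{c_d}{a_*(f)}\le\operatorname{dist}_1(f,L^\infty)
 \le\frac{\sqrt2\,C_d}{a_*(f)} .
\]
Hence the distance vanishes if and only if all $\alpha>0$ are
admissible.
\end{theorem}

The work takes place on a finite grid $X=\{1,\ldots,L\}^d$ with counting
measure and pairing $\pair gh=\sum_Xgh$. A \emph{rectangle} in $X$ is a
product of nonempty sets of consecutive integers. Constants implicit in
$\lesssim$ depend on $d$ alone, and in particular not on $L$. For
$h\ge0$ define the strong maximal function and its Rubio de Francia
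series \cite{rubio} by
\[
 Mh(z)=\max_{R\ni z}\av hR,\qquad Th=\sum_{k\ge0}\Lambda^{-k}M^kh,
\]
where $\Lambda=\Lambda(d)$ is fixed in Section~\ref{prelim}. As in
\cite{ns}, the separation of two sets is measured by
\[
 \theta(E,F)=\max_R\av{\one_E}R\av{\one_F}R .
\]

\begin{theorem}\label{twosets}
Let $\eta=(8d\cdot3^{d-1})^{-1}$. For all $E,F\subseteq X$,
\[
 \pair{\one_E}{T\one_F}\lesssim\theta(E,F)^\eta\,(|E|+|F|).
\]
\end{theorem}

Theorem~\ref{twosets} takes the place of the estimate for words in the
coordinate maximal operators in \cite[Theorem 1.2]{ns}. That estimate is
the hard part of the original proof. It is obtained in
\cite[Sections 3--6]{ns} from a dyadic crossing lemma, an induction on
the dimension, a reversal of averaging paths that shortens the word, and
a transfer by random shifts. We do not recover its numerical exponents,
which are larger than $\eta$. Any positive exponent gives all of
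Theorem~\ref{distance}.

Our proof never expands an iterate of $M$. Through a point $z$ of
$B=\{T\one_F>t\}$, draw the $d$ longest coordinate segments that stay in
$B$, and consider the rectangle they span. The part of $F$ outside this
rectangle contributes at most $2dt$ to $T\one_F(z)$
(Section~\ref{principle}). For most $z$ the spanned rectangle lies in
one set of controlled size. After small parts of $E$ and $F$ are
removed, no rectangle inside that set meets both, and
Theorem~\ref{twosets} follows (Section~\ref{separate}).

The two counting lemmas used here have predecessors.
Lemma~\ref{enclose} is in the spirit of Journ\'e's covering lemma
\cite{journe}, and it borrows from \cite[Lemma 3.2]{ns} the device of
ranking lengths along a segment. Lemma~\ref{prune} is a form of
Solyanik's estimate for the strong maximal operator \cite{solyanik},
proved one coordinate at a time as in Hagelstein and Parissis \cite{hp}.
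Related deletions appear in \cite[Sections 3--4]{ns}. The route from two
sets to two weights, then to a grid correction and a weak-$*$ limit, is
that of \cite[Sections 7--8]{ns}. We shorten it by using the single
operator $T$ together with Neugebauer's method of inserting a weight
\cite{neugebauer} (Sections~\ref{weights}--\ref{correction}). The lower
bound is the John--Nirenberg inequality after a change of variables
(Section~\ref{converse}). No result of \cite{ns} is assumed.

\section{Preliminaries}\label{prelim}
\paragraph{Segments.}
A \emph{$j$-segment} is a rectangle whose sides, apart from the $j$th,
are single points. If three intervals share a point, one of them is
covered by the other two. Every family of $j$-segments therefore has a
subfamily with the same union that covers no point more than twice. It
follows that the maximal operator over $j$-segments has weak $(1,1)$
constant at most $2$, and by Marcinkiewicz interpolation it is bounded
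on $L^p(X)$ for $p>1$, uniformly in $L$. The composition of these $d$
operators dominates $M$, so $M$ is bounded as well. Chebyshev's
inequality with $p=2$ gives
\begin{equation}\label{halo}
 |\{M\one_A\ge\delta\}|\lesssim\delta^{-2}|A|
 \qquad(A\subseteq X,\ \delta>0).
\end{equation}

\paragraph{The series.}
Fix $\Lambda=\Lambda(d)$ so that $M$ has norm at most $\Lambda/2$ on
$L^p(X)$ for $p=4/3,2,4$ and every $L$. On nonnegative functions $M$ is
order preserving, positively homogeneous and countably subadditive, and
$T$ inherits these properties. Moreover,
\begin{equation}\label{series}
 h\le Th,\qquad M(Th)\le\Lambda Th,\qquad
 \|Th\|_p\le2\|h\|_p\quad(p=4/3,2,4).
\end{equation}

\section{A maximum principle for the maximal iterates}\label{principle}
Let $z\in B\subseteq X$. For each of the $2d$ directions
$e\in\{\pm e_1,\ldots,\pm e_d\}$, the \emph{arm length} $\ell_e(z)$ is
the largest $\ell\ge0$ for which $z,z+e,\ldots,z+\ell e$ all belong to
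$B$. The arms span the rectangle
\[
 R_B(z)=z+\prod_{i=1}^d\{-\ell_{-e_i}(z),\ldots,\ell_{e_i}(z)\}.
\]
It lies in $X$ but need not lie in $B$. On a line it is a familiar fact
that an uncentered maximal function increases as one approaches the
support from one side. We use a version of this fact that survives
iteration in any dimension.

\begin{lemma}\label{maximum}
Let $h\ge0$ and $t>0$, and suppose that $Th\le t$ on $X\setminus B$. If
$z\in B$ and $h$ vanishes on $R_B(z)$, then $Th(z)\le2dt$.
\end{lemma}
\begin{proof}
Put $z_e=z+(\ell_e(z)+1)e$ and
$H_e=\{x\in X:x\cdot e\ge z_e\cdot e\}$. These $2d$ half-spaces cover
$X\setminus R_B(z)$, so $Th\le\sum_eT(h\one_{H_e})$. It suffices to
bound each term at $z$ by $t$. Fix $e$ with $H_e$ nonempty. Then
$z_e\in X\setminus B$, and $x+e\in X$ whenever $x\in X\setminus H_e$.

Consider the nonnegative functions $g$ satisfying
\begin{equation}\label{monotone}
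 g(x)\le g(x+e)\qquad\text{for all }x\in X\setminus H_e .
\end{equation}
This class is preserved by $M$. Indeed, let $x\in X\setminus H_e$ and
let $R$ be a rectangle containing $x$. If $x+e\in R$, then
$\av gR\le Mg(x+e)$. Otherwise $y\cdot e\le x\cdot e$ for all $y\in R$.
In that case $R$ misses $H_e$, and
$\av gR\le\av g{R+e}\le Mg(x+e)$.

The function $h\one_{H_e}$ satisfies \eqref{monotone}, since it is zero
off $H_e$. Hence so do all its maximal iterates, and so does
$T(h\one_{H_e})$. Moving from $z$ to $z_e$ in steps of $e$, we obtain
\[
 T(h\one_{H_e})(z)\le T(h\one_{H_e})(z_e)\le Th(z_e)\le t.\qedhere
\]
\end{proof}

\section{Separating two sets}\label{separate}
To apply Lemma~\ref{maximum}, we will remove small parts of $E$ and $F$
so that the rectangles spanned at the remaining points of $E$ avoid what
remains of $F$.

\subsection{Enclosing the spanned rectangles}
The union of all the rectangles $R_B(z)$ can be far larger than $B$, as
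the center of a thin cross shows. The next lemma says that few points
are responsible for this.

\begin{lemma}\label{enclose}
For $B\subseteq X$ and $0<\delta\le1$ there are $N,\Omega\subseteq X$
such that
\[
 |N|\lesssim\delta|B|,\qquad |\Omega|\lesssim\delta^{1-3^{d-1}}|B|,
 \qquad R_B(z)\subseteq\Omega\quad\text{for all }z\in B\setminus N .
\]
\end{lemma}
\begin{proof}
Let $R^j_B(z)=\{x\in R_B(z):x_i=z_i\text{ for }i>j\}$. By induction on
$j\le d$ we prove the statement, for all $B$ and $\delta$, with $R^j_B$
and $3^{j-1}$ in place of $R_B$ and $3^{d-1}$. For $j=1$ take
$N=\emptyset$ and $\Omega=B$.

For $j>1$ put $B^*=\{M\one_B\ge\delta\}$ and apply the case $j-1$ to
$B^*$ and $\delta^3$. By \eqref{halo}, the resulting sets satisfy
\[
 |N^*|\lesssim\delta^3|B^*|\lesssim\delta|B|,\qquad
 |\Omega^*|\lesssim\delta^{3-3^{j-1}}|B^*|
 \lesssim\delta^{1-3^{j-1}}|B| .
\]
Below, $e$ ranges over $\pm e_1,\ldots,\pm e_{j-1}$ and $\ell_e$ denotes
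arm length in $B$. Partition $B$ into its maximal $j$-segments $V$. Call
$z\in V$ \emph{$e$-long} if the set
$\{y\in V:\ell_e(y)\ge\ell_e(z)\}$ has fewer than $\delta|V|$ points.
There are fewer than $\delta|V|$ such $z$ in $V$, because all of them
lie in the set belonging to one with the least $\ell_e$. Thus the set
$N_0$ of points that are $e$-long for some $e$ has size at most
$2d\delta|B|$. By \eqref{halo}, the sets
\[
 N=N_0\cup\{M\one_{N^*}\ge1/2\},\qquad
 \Omega=\{M\one_{\Omega^*}\ge1/2\}
\]
have the required sizes.

Let $z\in B\setminus N$ lie on the maximal $j$-segment $V$. As $z$ is
not $e$-long, each translate $V+ke$ with $0\le k\le\ell_e(z)$ has
$B$-density at least $\delta$, and so lies in $B^*$. The arm of any
$y\in V$ in $B^*$ in direction $e$ therefore has length at least
$\ell_e(z)$. Consequently
\[
 R^{j-1}_B(z)+(y-z)\subseteq R^{j-1}_{B^*}(y)\subseteq\Omega^*
 \qquad\text{for }y\in V\setminus N^* .
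\]
Since $M\one_{N^*}(z)<1/2$, these $y$ make up more than half of $V$.
Hence for each $x\in R^{j-1}_B(z)$ the segment $V+(x-z)$ has
$\Omega^*$-density above $1/2$ and lies in $\Omega$. The union of these
segments is $R^j_B(z)$.
\end{proof}

\subsection{Removing points of low density}
Inside a given set $\Omega$, one deletion makes a set dense in every
rectangle that it still meets.

\begin{lemma}\label{prune}
For $A,\Omega\subseteq X$ and $\gamma>0$ there is $A'\subseteq A$ with
$|A\setminus A'|\le2d\gamma|\Omega|$ such that $\av{\one_A}R>\gamma^d$
for every rectangle $R\subseteq\Omega$ that meets $A'$.
\end{lemma}
\begin{proof}
Set $A_0=A$. For $j=1,\ldots,d$, obtain $A_j$ from $A_{j-1}$ by removing
the union of all $j$-segments $V\subseteq\Omega$ with
$|A_{j-1}\cap V|\le\gamma|V|$. Passing to a subfamily with the same
union and overlap at most two shows that
$|A_{j-1}\setminus A_j|\le2\gamma|\Omega|$. Take $A'=A_d$.

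Suppose that $R=I_1\times\cdots\times I_d\subseteq\Omega$ contains a
point of $A_d$. The $d$-segment that crosses $R$ through this point
contains more than $\gamma|I_d|$ points of $A_{d-1}$. Through each of
them, the $(d-1)$-segment that crosses $R$ contains more than
$\gamma|I_{d-1}|$ points of $A_{d-2}$, and these segments are disjoint.
Continuing down to the first coordinate gives more than $\gamma^d|R|$
points of $A_0$ in $R$.
\end{proof}

\subsection{The two-set estimate}
\begin{proof}[Proof of Theorem~\ref{twosets}]
We may assume that $E$ and $F$ are nonempty, so that
$\theta=\theta(E,F)$ lies in $(0,1]$. Put
\[
 t=\theta^\eta,\qquad \delta=t^4,\qquad
 \gamma=\delta^{3^{d-1}}=\theta^{1/(2d)},\qquad B=\{T\one_F>t\}.
\]
By \eqref{series}, $|B|\le4t^{-2}|F|$. Take $N,\Omega$ from
Lemma~\ref{enclose}, and then $E',F'$ from Lemma~\ref{prune} with this
$\Omega$ and $\gamma$. The exceptional set
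$Z=N\cup(E\setminus E')\cup(F\setminus F')$ satisfies
\[
 |Z|\le|N|+4d\gamma|\Omega|\lesssim\delta|B|\lesssim t^2|F| .
\]

We claim that $T\one_{F'}(z)\le2dt$ for $z\in E'\setminus N$. Off $B$ we
have $T\one_{F'}\le T\one_F\le t$, so assume $z\in B$. The rectangle
$R_B(z)$ lies in $\Omega$ and meets $E'$. If it also met $F'$, the
product of its $E$- and $F$-densities would exceed $\gamma^{2d}=\theta$.
Thus $\one_{F'}$ vanishes on $R_B(z)$, and Lemma~\ref{maximum} proves
the claim. Subadditivity and the $L^2$ bound for $T$ now give
\begin{align*}
 \pair{\one_E}{T\one_F}
 &\le\pair{\one_{E'\setminus N}}{T\one_{F'}}
    +\pair{\one_Z}{T\one_F}+\pair{\one_E}{T\one_Z}\\
 &\le2dt|E|+2|Z|^{1/2}\bigl(|F|^{1/2}+|E|^{1/2}\bigr)
 \lesssim t(|E|+|F|).\qedhere
\end{align*}
\end{proof}

\section{From two sets to two weights}\label{weights}
Put $\beta=\eta/8$. Let $a,b$ be positive functions on $X$ such that
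\begin{equation}\label{joint}
 \av aR\av bR\le1\qquad\text{for every rectangle }R\subseteq X .
\end{equation}
High level sets of $a$ and $b$ are then well separated, and we can sum
Theorem~\ref{twosets} over the levels.

\begin{proposition}\label{weighted}
Under \eqref{joint}, $\|a^\beta T(b^\beta h)\|_2\lesssim\|h\|_2$ for all
$h\ge0$.
\end{proposition}
\begin{proof}
For sets $E,F$ and $m\in\mathbb Z$ write $s=2^m|E|+2^{-m}|F|$, so that
$|E|\le2^{-m}s$ and $|F|\le2^ms$. Theorem~\ref{twosets} gives
$\pair{\one_E}{T\one_F}\lesssim\theta(E,F)^\eta2^{|m|}s$. H\"older's
inequality and \eqref{series} give
\[
 \pair{\one_E}{T\one_F}
 \le2\min\bigl(|E|^{1/4}|F|^{3/4},|E|^{3/4}|F|^{1/4}\bigr)
 \le2\cdot2^{-|m|/2}s .
\]
The geometric mean of these bounds, with weights $1/4$ and $3/4$, is
\begin{equation}\label{mixed}
 \pair{\one_E}{T\one_F}\lesssim
 \theta(E,F)^{2\beta}\,2^{-|m|/8}\bigl(2^m|E|+2^{-m}|F|\bigr).
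\end{equation}

Let $g,h\ge0$ have $L^2$ norm one. For integers $i,j,k,l$ set
\[
 E_{ik}=\{2^i\le a<2^{i+1},\ 2^k\le g<2^{k+1}\},\qquad
 F_{jl}=\{2^j\le b<2^{j+1},\ 2^l\le h<2^{l+1}\}.
\]
By \eqref{joint}, $\theta(E_{ik},F_{jl})\le\min(1,2^{-i-j})$. Using
subadditivity and then \eqref{mixed} with $m=k-l$, we find
\begin{align*}
 \pair g{a^\beta T(b^\beta h)}
 &\lesssim\sum_{i,j,k,l}2^{\beta(i+j)}2^{k+l}
      \pair{\one_{E_{ik}}}{T\one_{F_{jl}}}\\
 &\lesssim\sum_{i,j,k,l}2^{-\beta|i+j|}2^{-|k-l|/8}
      \bigl(4^k|E_{ik}|+4^l|F_{jl}|\bigr)\\
 &\lesssim\sum_{i,k}4^k|E_{ik}|+\sum_{j,l}4^l|F_{jl}|\le2 .
\end{align*}
The supremum over $g$ gives the result.
\end{proof}

\section{An inserted function and the bounded correction}
\label{correction}
A second iteration produces two functions in the range of $T$ whose
ratio lies, up to constants, between $a^{2\beta}$ and $b^{-2\beta}$.
Their logarithms have bounded mean oscillation by \eqref{series}.

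\begin{lemma}\label{insert}
There is $C_*=C_*(d)$ such that, under \eqref{joint}, some function $G$
on $X$ satisfies $\log a\le G\le-\log b$ and $\av{|G-G_R|}R\le C_*$ for
every rectangle $R$.
\end{lemma}
\begin{proof}
Condition \eqref{joint} is symmetric in $a$ and $b$. By
Proposition~\ref{weighted}, the operator
$Sh=a^\beta T(b^\beta h)+b^\beta T(a^\beta h)$ satisfies
$\|Sh\|_2\le A\|h\|_2$ for $h\ge0$, with $A=A(d)\ge1$. Thus
$\varphi=\sum_{k\ge0}(2A)^{-k}S^k\one$ is finite and positive, and
$S\varphi\le2A\varphi$. Put $u=T(a^\beta\varphi)$ and
$v=T(b^\beta\varphi)$. Then $a^\beta v+b^\beta u\le2A\varphi$, whence
\[
 a^{2\beta}v\le2Aa^\beta\varphi\le2Au,\qquad
 b^{2\beta}u\le2Ab^\beta\varphi\le2Av .
\]
With $G_0=(2\beta)^{-1}\log(u/v)$ and $\kappa=(2\beta)^{-1}\log(2A)$,
this reads $\log a-\kappa\le G_0\le-\log b+\kappa$. Applied to single
points, \eqref{joint} gives $\log a\le-\log b$. Hence
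$G=\min(\max(G_0,\log a),-\log b)$ lies between the required bounds, and
$|G-G_0|\le\kappa$.

By \eqref{series}, $\av uR\le\Lambda\min_Ru$ for each rectangle $R$.
Jensen's inequality shows that the nonnegative function
$\log(u/\min_Ru)$ has mean at most $\log\Lambda$ on $R$. So the mean
oscillation of $\log u$ on $R$ is at most $2\log\Lambda$. The same is
true of $\log v$, and we may take
$C_*=2\beta^{-1}\log\Lambda+2\kappa$.
\end{proof}

\subsection{Passing to Euclidean space}
Let $f$ be real and $\alpha$ admissible. Replacing $f$ by $\alpha f$, we
may assume $\alpha=1$. Write $K=K_1(f)$. Divide $[-n,n)^d$ into cubes of
side $2^{-n}$, regard these cubes as the points of a grid, and let $f_n$
equal the mean of $f$ on each cube. On a grid rectangle $R$, Jensen's
inequality gives
\[
 \av{e^{\pm f_n}}R\le\av{e^{\pm f}}R\le Ke^{\pm f_R}.
\]
Hence \eqref{joint} holds for $a=e^{f_n}/K$ and $b=e^{-f_n}/K$. Let
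$G_n$ be given by Lemma~\ref{insert}, and put $h_n=f_n-G_n$ on
$[-n,n)^d$ and $h_n=0$ elsewhere. Then $|h_n|\le\log K$. Along a
subsequence, $h_n$ converges weak-$*$ in $L^\infty(\mathbb R^d)$ to a
real function $h$ with $\|h\|_\infty\le\log K$.

A rectangle $R\in\mathcal R$ with dyadic rational vertices is a grid
rectangle for large $n$, up to a null set, and $f_n\to f$ in $L^1(R)$.
Thus $G_n\to f-h$ weakly in $L^1(R)$ along the subsequence. Mean
oscillation on $R$ is a continuous seminorm on $L^1(R)$, so it is weakly
lower semicontinuous. It is therefore at most $C_*$ for $f-h$. The mean
oscillation of a locally integrable function depends continuously on the
vertices of the rectangle, and we conclude that
$\|f-h\|_{\BMO}\le C_*$. For general $\alpha$ this gives
\begin{equation}\label{real}
 \|h\|_\infty\le\alpha^{-1}\log K_\alpha(f),\qquad
 \|f-h\|_{\BMO}\le C_*/\alpha .
\end{equation}

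For complex $f$, the moments $K_\alpha(\operatorname{Re}f)$ and
$K_\alpha(\operatorname{Im}f)$ are at most $K_\alpha(f)$. Correcting the
two parts separately by \eqref{real} gives $h$ with
$\|h\|_\infty\le\sqrt2\,\alpha^{-1}\log K_\alpha(f)$ and
$\|f-h\|_{\BMO}\le2C_*/\alpha$. Both correction estimates of
Theorem~\ref{distance} thus hold with $C_d=\sqrt2\,C_*$.

\section{The distance bounds}\label{converse}
We use the John--Nirenberg inequality \cite{jn} in the following form.
There are $c_d,A_d>0$ such that, if $r$ is integrable on $Q=[0,1]^d$ and
has mean oscillation at most $\omega>0$ on each axis-parallel subcube,
then $\av{e^{c_d|r-r_Q|/\omega}}Q\le A_d$. The complex case follows from
the real one by Cauchy--Schwarz after halving $c_d$.

Every $R\in\mathcal R$ is, up to a null set, the image of $Q$ under a
translation and a dilation of each coordinate. This map preserves
averages and takes subcubes to members of $\mathcal R$. Hence
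$K_{c_d/\omega}(r)\le A_d$ whenever $\omega>\|r\|_{\BMO}$. For
$f\in\BMO$, bounded $h$, and $\omega>\|f-h\|_{\BMO}$, it follows that
\[
 K_{c_d/\omega}(f)\le A_d\,e^{2c_d\|h\|_\infty/\omega}<\infty .
\]
Thus $a_*(f)\ge c_d/\omega>0$. The infimum over $\omega$ and $h$ gives
the lower distance bound. The upper bound follows from
Section~\ref{correction} on letting admissible exponents tend to
$a_*(f)$. Finally, $K_\alpha(f)$ is nondecreasing in $\alpha$, so
$a_*(f)=\infty$ means that all exponents are admissible. This completes
the proof of Theorem~\ref{distance}.

\end{document}
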